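\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sc}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Algebraic action variables of Gel'fand-Cetlin type\\ for every branching problem}
\bigskip

\begin{quote}\small
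\noindent{\em Abstract.} The Gel'fand-Cetlin functions of Guillemin and Sternberg are algebraic, and they generate a torus action. Their construction needs multiplicity-free branching. For other pairs $H\subset G$ of compact groups one must find further commuting functions, the missing labels, as Harada did for $U(n-1,\HH)\subset U(n,\HH)$. We prove that every pair has a full set of missing labels which are semialgebraic and generate a torus action on a dense open subset of $T^*G$. We also prove that the geodesic flow of the normal metric on every compact homogeneous space is Liouville integrable, with semialgebraic integrals of any prescribed finite smoothness. This is the Mishchenko-Fomenko conjecture for these spaces in the class of algebraic functions. The polynomial form of the conjecture is not settled here.
\end{quote}

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group and $H$ a closed subgroup. Under geometric quantization, the multiplicity space of an $H$-type $\nu$ in a representation $V(\lambda)$ of $G$ corresponds to the symplectic reduction $\OO_\lambda/\!/_\nu H$ of a coadjoint orbit. A labelling of basis vectors in all multiplicity spaces corresponds to a family of Poisson-commuting $H$-invariant functions on $\g^*$ that integrates the reductions. The number of functions required is
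\[
m=\tfrac12(\dim G+\rk G-\dim H+\rk H).
\]
The Casimirs of $G$ and $H$ supply at most $\rk G+\rk H$ of them. The others are the \emph{missing labels}.

For $U(n-1,\C)\subset U(n,\C)$ no label is missing, and one can use the eigenvalues of a matrix and of its corner \cite{GS83}. These functions have two properties. They are \emph{algebraic}, although not polynomial. They are also \emph{action variables}: their flows are periodic, which is the classical counterpart of an integer spectrum. For $U(n-1,\HH)\subset U(n,\HH)$ there are $n$ missing labels. Harada \cite{Ha} found algebraic ones as classical limits of Molev's operators \cite{Mo}, but did not show that they lead to a torus action. The table records what we know from the literature.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
$H\subset G$ & Algebraic commuting functions & Algebraic action variables\\ \hline
unitary, orthogonal chains & Guillemin-Sternberg & Guillemin-Sternberg\\
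$U(n-1,\HH)\subset U(n,\HH)$ & Harada & ?\\
$\{1\}\subset G$ & Mishchenko-Fomenko & ?\\
arbitrary & ? & ?\\ \hline
\end{tabular}
\end{center}

\begin{quote}
{\bf Question:} Does every pair $H\subset G$ have algebraic missing labels? Can they be chosen to generate a torus action?
\end{quote}

Both answers are yes. Recall that a function is \emph{semialgebraic} if its graph is defined by finitely many polynomial equations and inequalities. Such a function satisfies a polynomial equation and is analytic off a set of lower dimension. We identify $T^*G$ with $G\times\g^*$ by left translation, so that $H$-invariant functions on $\g^*$ are $G\times H$-invariant functions on $T^*G$. Fix an integer $r\ge2$.

\begin{theorem}\label{thm:action}
There are finitely many disjoint $H$-invariant open semialgebraic cones $W_j\subset\g^*$, with dense union, and on each an $H$-invariant semialgebraic $C^r$ map $I:W_j\to\R^m$, homogeneous of degree one, which is the moment map of a free action of the torus $T^m$ on $G\times W_j$. This action commutes with $G\times H$, and the orbits of $G\times H\times T^m$ are coisotropic.
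\end{theorem}

For $H=\{1\}$ this gives algebraic action variables on the generic coadjoint orbits of every compact group, including the exceptional ones. There are also globally defined integrals.

\begin{theorem}\label{thm:MF}
\begin{enumerate}
\item[(a)] There are $m$ homogeneous $H$-invariant semialgebraic functions of class $C^r$ on all of $\g^*$ that Poisson-commute and are independent on a dense open set.
\item[(b)] The geodesic flow of any normal metric on $G/H$ has $\dim G/H$ Poisson-commuting first integrals that are semialgebraic, of class $C^r$ on all of $T^*(G/H)$, homogeneous in the momenta, and independent on a dense open set.
\end{enumerate}
\end{theorem}

A homogeneous $C^\infty$ function is a polynomial. So the case $r=\infty$ of Theorem~\ref{thm:MF} is exactly the polynomial conjecture recalled in Section~\ref{sec:history}, which we do not prove. Our theorems are existence theorems. We give no closed formula for $I$, and we do not claim that the angles are algebraic, that $I$ is continuous across the walls between the $W_j$, or that its image is convex.

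The integrable system is constructed in Section~\ref{sec:system}. We cut the manifold along an invariant divisor and sweep out the complement by a Liouville flow. Such flows are in general transcendental, as are the normal forms produced by Moser's method. Section~\ref{sec:structures} replaces them by semialgebraic ones.

\section{History}\label{sec:history}

\subsection{Commuting functions}

The missing label problem goes back to the chain $SO(3)\subset SU(3)$ in physics; see \cite{JMPW}. Polynomial solutions are known for special pairs. They come from Thimm's chains \cite{Th,GS83}, from the shift of argument \cite{MF}, from twisted Yangians \cite{Ha}, and from involutions \cite{PY}. Whether one exists for every pair is Question~1 of Bolsinov \cite{Bo12}.

Mishchenko and Fomenko conjectured that a noncommutatively integrable system is Liouville integrable by integrals of the same functional class. Bolsinov and Jovanovi\'c \cite{BJ03} proved that normal geodesic flows are noncommutatively integrable by polynomials, and Liouville integrable by $C^\infty$ functions. Their $C^\infty$ integrals are assembled from a countable family of disjoint balls in a quotient space. They conjectured that polynomials suffice and verified this for many families \cite{BJ04}. We know of no earlier result for all $G/H$ in a class of functions smaller than $C^\infty$.

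\subsection{Torus actions}

Torus actions on coadjoint orbits of arbitrary type have been obtained by toric degeneration \cite{HK} and by tropicalization \cite{AHLL}. Hoffman and Lane \cite{HL} constructed continuous action variables on all of $\g^*$, with convex image. Their functions are limits of gradient-Hamiltonian flows and are not known to be algebraic. Applied to a subgroup $H$, their construction gives collective functions, which are constant on the reductions by $H$ and so supply no missing label.

\subsection{Sources of the method}

The decomposition of a polarized manifold into a disc bundle and an isotropic skeleton is due to Biran \cite{Bi}. Opshtein \cite{Op} used it to fill manifolds by toric domains. We also use contact branched covers \cite{Ge}, Weinstein handles \cite{CE} and generating functions. The cutoff argument at the end of Section~\ref{subsec:reduced} follows \cite{BJ03}. What is added here is an induction that treats all levels of a nonabelian moment map with finitely many pieces, and the semialgebraic theory of Section~\ref{sec:structures}.

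\section{The semialgebraic integrable system}\label{sec:system}

\subsection{The statement}

The standard facts (A1)--(A6) that we use are listed in Appendix~A. The group $K$ is compact and possibly disconnected. An invariant inner product identifies the dual of a subalgebra with a subspace of $\kk^*$. For a unitary module $V$ put $\beta_V=\frac12\omega(v,dv)$. Contact structures are cooriented. \emph{Nash} means semialgebraic and $C^\infty$.

Suppose that $K$ contains a distinguished central circle $\Sc$, with generator $R$. A \emph{prequantum $K$-manifold} is a $K$-manifold $N$ on which $\Sc$ acts freely, with an invariant contact form $\alpha$ such that $\alpha(R)=1$. Then $M=N/\Sc$ is symplectic. The moment map $\langle\mu,X\rangle=\alpha(X_N)$ takes values in the hyperplane $\{\eta(R)=1\}$, whose points we call \emph{levels}. We always work over an open set of levels over which $\mu$ is proper. Equivariant contactomorphisms preserve $\alpha$ and $\mu$.

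If $L=K_\xi$ is the stabilizer of a level $\xi$, a basic example is the $K\times L$-manifold
\[
N(K,L)=\{(k,\eta)\in K\times\lf^*:\ \eta(R)=1,\ K_\eta\subset L\},\qquad \alpha_1=\langle\eta,k^{-1}dk\rangle .
\]

\begin{definition}
A \emph{structure of class $r$} on a contact $K$-manifold $N$ is a $C^r$ atlas with locally semialgebraic transition maps, in which the action is locally semialgebraic and every $y\in N$ has a \emph{Darboux chart}. By this we mean a $K_y$-equivariant semialgebraic $C^r$ contactomorphism of germs $(N,y)\to(V\times\R,0)$, where $V$ is a unitary $K_y$-module and the contact form is $dz+\beta_V$. A subset of $N$ is \emph{semialgebraic} if it is relatively compact and is semialgebraic near each point of $N$.
\end{definition}

The following is proved in Section~\ref{sec:structures}, where we also check that structures pass to products, reductions and finite covers (Lemma~\ref{lem:ops}).

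\begin{proposition}\label{prop:structures}
Let $N$ be a prequantum $K$-manifold and $\Omega\subset N$ a compact invariant set.
\begin{enumerate}
\item[(a)] Near $\Omega$ there are structures of every class.
\item[(b)] Given two structures of class $r+2$, some equivariant $C^r$ contactomorphism of $N$ is semialgebraic near $\Omega$ as a map from the first to the second.
\item[(c)] The real algebraic structure of $N(K,L)$ is a structure of every class.
\end{enumerate}
\end{proposition}

A \emph{leaf} is a compact invariant $C^r$ submanifold $\Lambda\subset N$ such that $\mu(\Lambda)$ is one coadjoint orbit $\OO$ and, for $\eta\in\OO$, the manifold $\Lambda_\eta=\Lambda\cap\mu^{-1}(\eta)$ satisfies
\[
d\alpha|_{\Lambda_\eta}=0,\qquad \dim\Lambda_\eta=1+\tfrac12(\dim M-\dim\OO).
\]
Since $T\Lambda=T\Lambda_\eta+\kk\cdot x$, a dimension count shows that in $M$
\begin{equation}\label{eq:coiso}
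T(\Lambda/\Sc)^{\omega}=T(\Lambda_\eta/\Sc).
\end{equation}

\begin{definition}
Let $Z\subset N$ be an invariant, locally semialgebraic submanifold. A \emph{tile} is an invariant open semialgebraic set $W\subset Z$ with a proper semialgebraic $C^r$ submersion $\pi$ onto a contractible open subset $B$ of a Euclidean space, such that:
\begin{enumerate}
\item[(i)] the fibres of $\pi$ are leaves, and their levels have conjugate stabilizers;
\item[(ii)] for each continuous family of loops $c_b\subset\pi^{-1}(b)$, with $\mu$ constant on each loop, the period $\oint_{c_b}\alpha$ is a semialgebraic function on $B$.
\end{enumerate}
A semialgebraic subset of $Z$ is \emph{tiled} if it is the union of finitely many disjoint tiles and a nowhere dense subset of $Z$.
\end{definition}

\begin{remark}\label{rem:local}
The part of a tiled set lying over an invariant semialgebraic set of levels is tiled: subdivide the bases into cells and keep the appropriate open ones. Hence if $Z$ is tiled over each of finitely many such sets, it is tiled over their union. Tilings pass in both directions between $N$ and $N/\Z_q$, for $\Z_q\subset\Sc$.
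\end{remark}

Call $N$ \emph{projective at $\xi$} if, for some $q$, an invariant neighbourhood of $\mu^{-1}(\xi)$ in $(N/\Z_q,q\alpha)$ is isomorphic to an open subset of the smooth part of the link of a $K$-invariant complex algebraic cone $X\subset E$. Here $E$ is a unitary $K$-module on which $\Sc/\Z_q$ acts as the unit scalars, and the link lies in the unit sphere with its standard form. By the Veronese map, $q$ can be replaced by any multiple. The condition is open in $\xi$.

A \emph{datum} $(N,K,\xi,K_0)$ consists of a prequantum $K$-manifold projective at $\xi$ and a closed normal subgroup $K_0$ of $L=K_\xi$, such that $\xi|_{\kk_0}=0$ and $K_0$ acts locally freely on $\mu^{-1}(\xi)$. By (A3),
\[
Z=K\cdot\mu^{-1}\{\eta\in\lf^*\text{ near }\xi:\ \eta|_{\kk_0}=0\}
\]
is a manifold. The \emph{size} of the datum is $d=\dim M-\dim K/L-2\dim K_0$. It is nonnegative if $\mu^{-1}(\xi)$ is nonempty. The datum is \emph{central} if $L=K$.

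\begin{theorem}\label{thm:main}
For every datum, every $r\ge2$ and every structure of class $r+2$ on $N$, the manifold $Z$ is tiled over some neighbourhood of $K\cdot\xi$.
\end{theorem}

By Proposition~\ref{prop:structures}(b), it suffices to produce a tiling for \emph{one} structure of class $r+2$. The theorem follows by induction on the size from the next two propositions.

\begin{proposition}\label{prop:cross}
If Theorem~\ref{thm:main} holds for central data of size $d$, it holds for all data of size $d$.
\end{proposition}

\begin{proposition}\label{prop:central}
If Theorem~\ref{thm:main} holds for all data of size less than $d$, it holds for central data of size $d$.
\end{proposition}

\subsection{The construction}\label{subsec:construction}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Let $N^\sharp=(N\times N(K,L))/\Sc$, with the form $\alpha-\alpha_1$. It is a prequantum manifold for $(K/\Sc)\times L$, where $K$ acts diagonally and the distinguished circle is that of $L$. Its moment map is
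\[
[x,k,\eta]\mapsto(\mu(x)-\Ad_k^*\eta,\ \eta).
\]
It is projective at the central level $(0,\xi)$, by Appendix~B and the Segre map. Together with the subgroup $(K/\Sc)\times K_0$, this is a central datum of size $d$. A structure of high class on $N$ induces one on $N^\sharp$, by Proposition~\ref{prop:structures}(c) and Lemma~\ref{lem:ops}. So the corresponding manifold $Z^\sharp$ is tiled near $(0,\xi)$.

Let $Y=\mu^{-1}(\lf^*)$ be the cross-section near $\xi$. The map $[x,k,\eta]\mapsto k^{-1}x$ is a semialgebraic, $L$-equivariant principal $K/\Sc$-bundle $Z^\sharp\to Z\cap Y$. It pulls $\alpha$ back to $\alpha-\alpha_1$. Hence it maps leaves to $L$-leaves of $Y$, and the $K$-saturation of such a leaf is a leaf of $N$ with the same sets $\Lambda_\eta$. A multiple of any loop lifts to the bundle, so the periods remain semialgebraic. Since $Z=K\times_L(Z\cap Y)$, we obtain a tiling of $Z$.
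\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
If $d=0$, then near the level $Z$ is a finite union of $K_0\Sc$-orbits and is itself a leaf. Assume $d>0$. We pass freely from $N$ to $N/\Z_q$, and so regard $N$ as part of the link of a cone $X$.

\medskip\noindent\emph{Step 1: an invariant divisor.}
Choose homogeneous generators $f_i$ of the ring spanned by the $K$-semi-invariants on $X$, with characters $\chi_i$. Put
\[
\Delta(x)=\operatorname{conv}\{\chi_i/\deg f_i:\ f_i(x)\ne0\}.
\]
Only finitely many polytopes occur, and the condition $\xi\in\Delta(x)$ is open in $x$. It holds on $\mu^{-1}(\xi)$ by (A5). Choose $\rho>0$ so that over the closed ball of radius $7\rho$ about $\xi$ this condition holds, $\mu$ is proper, and $K_0$ acts locally freely on $Z$.

Intersect $\kk_0^\perp$ with all the polytopes $\Delta(x)$ that contain $\xi$. The result is a rational polytope containing $\xi$, so it has a rational point $\xi_0$ with $|\xi-\xi_0|<\rho$. Write $N_a$ for the part of $N$ over the ball of radius $a$ about $\xi_0$. We shall tile $Z\cap N_\rho$.

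By the choice of $\xi_0$, the semi-invariants of some character proportional to $\xi_0$ have no common zero on $N_{6\rho}$. After a Veronese map, they are linear and their character $\chi$ has differential $\xi_0$. By Bertini's theorem, a general quadratic semi-invariant $s$ of character $\chi^2$ vanishes transversally on $N_{6\rho}$. Its zero set $Q$, which may be empty, is a projective prequantum $K$-manifold.

The derivative of $s$ trivializes the normal bundle of $Q$. So by (A2), near the closure of $N_{5\rho}$, the manifold $Q$ has a tubular neighbourhood in $Q\times\C$ on which
\begin{equation}\label{eq:tube}
\alpha=(1-|w|^2)\alpha_Q+\beta_\C(w),\qquad s=hw,\quad h=a+O(|w|),\quad dh=O(1).
\end{equation}
Here $K$ acts on $w$ by $\chi^2$, and $a$ is a positive function on $Q$.

\medskip\noindent\emph{Step 2: the contraction.}
A \emph{phase} is a map $e^{2i\tau}:N\setminus Q\to S^1$ that is equivariant for $\chi^2$. It defines a form $\theta=\alpha-d\tau$, and a vector field $\ell$ by $d\tau(\ell)=0$ and $\iota_\ell d\alpha=\theta$. Let $\Psi_t$ be the flow of $\ell$ for time $\log t$. It commutes with $K$, and
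\begin{equation}\label{eq:contract}
\Psi_t^*\alpha=t\alpha+(1-t)d\tau,\qquad \mu\circ\Psi_t=\xi_0+t(\mu-\xi_0).
\end{equation}
Thus $\Psi_t$ preserves $Z$ and sends leaves to leaves. Where $2\tau=\arg w$, it fixes the point of $Q$ and $\arg w$, and multiplies $1-|w|^2$ by $t$.

For $2\tau=\arg s$, the field $\ell$ projects to a positive multiple of the K\"ahler gradient of $\varphi=-\log|s|^2$. Let $s_1=h^{\kappa}w$, where $\kappa$ is a cutoff function of $|w|/\delta$ that vanishes near $Q$ and equals $1$ for $|w|\ge\delta$. Then $d\arg s_1=d\arg w+O(1)$, uniformly in $\delta$. So the field of the phase $2\tau_1=\arg s_1$ satisfies $\ell\varphi=|w|^{-2}+O(|w|^{-1})$ in the tube. Fix $\delta$ so small that this is positive for $|w|\le\delta$.

The next statement is proved in Section~\ref{subsec:flow}.

\begin{proposition}\label{prop:flow}
For every $r'$ there are a structure of class $r'$ on $N_{4\rho}$ and a phase $\tau$ with the following properties. Near $Q$, the structure is the product of a structure on $Q$ with $\C$, and $2\tau=\arg w$. The map $(t,x)\mapsto\Psi_t(x)$ is $C^{r'}$ and semialgebraic on $(0,1]\times(N_{4\rho}\setminus Q)$.
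\end{proposition}

Fix such a structure and phase, with $r'\ge r+3$.

\medskip\noindent\emph{Step 3: a double cover.}
We shall need tiles that avoid $Q$. We force this by making $Q$ the fixed set of an involution. Put $s_c=(1-c)s+cs_1$ for $0\le c\le1$, and
\[
N'_c=\{(x,v)\in N_{5\rho}\times\C:\ v^2=s_c(x)\},\qquad
\alpha'=\frac{\alpha+2\varepsilon\beta_\C(v)}{1+\varepsilon|v|^2}.
\]
The group $K\times\Z_2$ acts, on $v$ by $\chi$ and by sign. Let $\theta_c,\ell_c$ belong to the phase $2\tau_c=\arg s_c$. Off $Q$ we have
\[
\alpha'=d\tau_c+u_c\theta_c,\qquad u_c=(1+\varepsilon|s_c|)^{-1}.
\]
This form is contact where $u_c+\ell_cu_c>0$, that is, where $1+\varepsilon|s_c|-\varepsilon\,\ell_c|s_c|>0$. By \eqref{eq:tube}, $\ell_c|s_c|$ is negative near $Q$, and it is bounded elsewhere. So the inequality holds for all $c$ when $\varepsilon$ is small. Along $Q$, the function $v$ is a normal coordinate and $\alpha'$ is visibly contact.

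For small $\varepsilon$ the moment maps are proper over the ball of radius $4\rho$, and we restrict to that ball. The manifold $N'_0$ lies in the link of $\{v^2=s\}\subset X\times\C$, for the norm $|x|^2+\varepsilon|v|^2$. By (A1), $N':=N'_1$ is therefore projective at all these levels.

Let $\Psi^1$ be the flow for $\tau_1$, and put $j(x,v)=\Psi^1_{u_1(x)}(x)$. Then $j^*\alpha=\alpha'$. The inequality above says that $t\mapsto t\,u_1(\Psi^1_tx)$ is increasing. Also $u_1\to1$ at $Q$, and $u_1$ is close to $1$ everywhere. So, one flow line at a time, $j$ induces a diffeomorphism
\[
(N'\setminus Q)/\Z_2\longrightarrow N_{4\rho}\setminus Q .
\]
Near $Q$ use the coordinate $v'=v\sqrt{(\varepsilon+|v|^2)/(1+\varepsilon|v|^2)}$. There $\alpha'=(1-|v'|^2)\alpha_Q+2\beta_\C(v')$, and $j$ is given by $w=v'^2/|v'|$. Hence the structure pulled back by $j$ extends over $Q$ as the product structure, and $j$ is semialgebraic.

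\medskip\noindent\emph{Step 4: faces.}
Let $\Theta$ be the unit sphere in $\kk_0^\perp\cap R^\perp$. Fix $e\in\Theta$, and let $L=K_e$, which contains $K_0$. Choose a rational $L$-fixed $\zeta'\in\lf$ with $\langle e,\zeta'\rangle>0$. By Sard's theorem and properness, there is a rational $c$ such that, with $\zeta=\zeta'-cR$:
\begin{itemize}
\item the hyperplane $\zeta^\perp$ meets the ray $\xi_0+\R_{>0}e$ at a point $\eta$ with $\rho<|\eta-\xi_0|<3\rho$;
\item $\langle\mu,\zeta\rangle$ has no critical point over $\eta$ on the submanifold $\mu^{-1}(\lf^*\cap\kk_0^\perp)$ of $N'$.
\end{itemize}
Then $(N',K\times\Z_2,\eta,K_0\exp(\R\zeta))$ is a datum of size at most $d-2$. Its manifold is $\mu^{-1}(F)$, where the \emph{face} $F$ is a radial graph, centred at $\xi_0$, over an invariant neighbourhood of $e$ in $\Theta$. By hypothesis it is tiled, after shrinking $F$.

No tile meets $Q$. Indeed, at a point of $Q$ the $(-1)$-eigenplane of $\Z_2$ is annihilated by $d\mu$ and by $d\pi$, since both maps are invariant. It would therefore be tangent to a level set of $\mu$ in a leaf. But $d\alpha'$ is nondegenerate on this plane. So $j$ carries the tiling to a tiling of the hypersurface $\mu^{-1}(F)\setminus Q$ of $Z$.

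By compactness and Remark~\ref{rem:local}, we can partition $\Theta$ into finitely many invariant semialgebraic sets and choose a tiled piece of a face over each. Let $\partial\Xi$ be the union of these pieces, and let $\Xi$ be the union of the segments from $\xi_0$ to $\partial\Xi$. (If $\Theta$ is empty, put $\Xi=\{\xi_0\}$.) The set $\Xi$ contains all levels in $\kk_0^\perp$ within distance $\rho$ of $\xi_0$.

For each $\eta$ in the closure of $\Xi$, the datum $(Q,K,\eta,K_0)$ has size at most $d-2$. So $Z\cap Q$ is also tiled over $\Xi$.

\medskip\noindent\emph{Step 5: sweeping.}
Replace $Q$ by the circle bundle $Q\times S^1$ of its normal directions. The maps $\Psi_t$, $t\le1$, extend to this boundary. Follow a point of $Z\setminus Q$ over $\Xi$ forward under the flow. By \eqref{eq:contract}, it reaches $\mu^{-1}(\partial\Xi)$, or it reaches $Q\times S^1$ first, or it stays forever in $\mu^{-1}(\xi_0)$ away from $Q$.

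The points of the third kind form a compact set invariant under the flow. The flow multiplies the symplectic volume of the $d$-dimensional orbifold $Z/K_0\Sc$ by $t^{d/2}$. Since $d>0$, this set has measure zero and is nowhere dense.

For each tile $W$ of a face, take $\bigcup_{0<t<1}\Psi_t(W)$. For each tile $W$ of $Z\cap Q$, take $\bigcup_{0<t<1}\Psi_t(W\times S^1)$. The flow is transverse to both kinds of hypersurface, so these sets are open in $Z$. They are disjoint, and they are semialgebraic by Proposition~\ref{prop:flow}. On each, $(\pi,t)$ is a proper submersion onto $B\times(0,1)$, and its fibres are leaves by \eqref{eq:tube} and \eqref{eq:contract}. Every period has the form $t\,p(b)+(1-t)p_0$, where $p$ is a period of $W$ and $p_0$ is a constant period of $d\tau$. So these sets are tiles. The uncovered points of the first two kinds form a semialgebraic set of lower dimension. Hence $Z$ is tiled over $\Xi$.
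\end{proof}

\subsection{Interpretation on the reduced spaces}\label{subsec:reduced}

Let $N=T^*G\times\Sc$, with $\alpha=d\tau+\theta_{\rm can}$, and let $K=G\times H\times\Sc$. This is $N(G\times\Sc,G\times\Sc)$ with a smaller group. So its algebraic structure is a structure of every class. By Appendix~B, it is projective at the level $\xi$ of the zero section. Apply Theorem~\ref{thm:main} with $K_0=\{1\}$ or $K_0=H$.

The function $|\mu_G|$ is constant on leaves. Choose a small value of it which is regular on every tile, and whose level set meets the untiled set in a nowhere dense subset. Restrict the tiles to this level set, subdivide their bases into cells, and extend by dilation of the momenta. We obtain finitely many conical tiles, with dense union in $T^*G$ in the first case and in $\mu_H^{-1}(0)$ in the second. We now drop the factor $\Sc$.

\begin{proof}[Proof of Theorem~\ref{thm:action}]
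Take $K_0=\{1\}$. Split each tile into the $K$-orbits of its connected components, and call the resulting sets $G\times W_j$. The generic orbit $\OO$ has dimension $\dim G-\rk G+\dim H-\rk H$, so $\dim B=\dim\Lambda_\eta=m$. By \eqref{eq:coiso}, the components of $\pi$ commute and their Hamiltonian fields span $T\Lambda_\eta$. Hence the components of $\Lambda_\eta$ are tori. They are permuted transitively by $K_\eta$, so the period lattice of these fields depends only on $b\in B$.

Choose a continuous basis $(t_{i1},\dots,t_{im})$, $1\le i\le m$, of this lattice. Let $c_i(b)$ be the corresponding loops, and put
\[
I_i(b)=\frac1{2\pi}\oint_{c_i(b)}\theta_{\rm can}.
\]
These functions are semialgebraic by property (ii) of tiles, and homogeneous by construction. Stokes' theorem gives $2\pi\,dI_i=\sum_l t_{il}\,d\pi_l$, as in the Arnold-Liouville theorem. So they are $C^r$ and generate a free action of $T^m$. The orbits of $G\times H\times T^m$ are the leaves, which are coisotropic.
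\end{proof}

For $(\lambda,\nu)$ outside a nowhere dense semialgebraic set, the tiles are dense in the corresponding level of the moment map. The torus orbits then descend to Lagrangian tori that fill a dense open subset of $\OO_\lambda/\!/_\nu H$. For $U(n-1,\HH)\subset U(n,\HH)$ we get $m=n+(n-1)+n$, which agrees with the $n$ missing labels of \cite{Ha}.

\begin{proof}[Proof of Theorem~\ref{thm:MF}]
Take $K_0=\{1\}$ for (a). For (b), take $K_0=H$ and pass to $T^*(G/H)=\mu_H^{-1}(0)/H$. Consider a tile $\pi:W\to B$ on the sphere $|\mu_G|=1$. We may assume that $B$ is bounded. Choose a positive semialgebraic $C^r$ function $b_0$ on $B$ that tends to $0$ at $\partial B$. Since $\pi$ is proper, $b_0\circ\pi$ tends to $0$ at $\partial W$. By (A6), for large $n$ the map
\[
(b_0\circ\pi)^n\,(\pi-c)
\]
extends by zero to a $C^r$ map on the sphere. As a map on $B$, its Jacobian is a nonzero multiple of $b_0+n\,db_0(b-c)$. For a generic constant vector $c$, this is nonzero on a dense open set.

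Add these maps over all tiles, extend them homogeneously with degree greater than $r$, and adjoin $|\mu_G|^2$. The resulting functions are constant on the leaves, so they commute. They are generically independent, and their number is the codimension of a leaf. This proves (a).

In case (b) that codimension is $\dim G/H-\frac12\dim\OO$, where $\OO$ is a generic orbit in the image of $\mu_G$. On any given coadjoint orbit of a compact group, there are $\frac12\dim\OO$ independent functions which are restrictions of Poisson-commuting homogeneous polynomials on $\g^*$ \cite{MF,Bo92}. Pull such polynomials back by $\mu_G$. They commute with $G$-invariant functions. By analyticity they are independent along the leaves on a dense open set, so they complete the family. The Hamiltonian of the normal metric is $\frac12|\mu_G|^2$, for the inner product that defines the metric.
\end{proof}

\section{The semialgebraic structures}\label{sec:structures}

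This section does not depend on Theorem~\ref{thm:main}. It rests on one observation: a Legendrian submanifold is obtained from its generating function by differentiation, and differentiation preserves semialgebraicity.

\subsection{Approximation}

Write $N*N'$ for the contact product $N\times N'\times\R_{>0}$, with the form $\alpha-t\alpha'$. Intrinsically it is the space of rays in the product of the symplectizations, and it takes its atlas from $T^*N\times T^*N'$.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item[(a)] The manifold of cooriented contact elements of a Nash $K$-manifold has a structure of every class. Structures pass to subgroups, finite covers and free finite quotients.
\item[(b)] Structures of class $r$ induce one of class $r-1$ on $N*N'$. If $\alpha$ is semialgebraic, the same holds for $(N\times V,\alpha+\beta_V)$.
\item[(c)] Let $C\subset N$ be a semialgebraic $C^r$ submanifold and $p:C\to N''$ a semialgebraic $C^r$ submersion to a contact manifold. Suppose that $\alpha|_C$ is a positive multiple of $p^*\alpha''$ and that the fibres of $p$ have dimension $\operatorname{codim}C$. Let a compact group $\Gamma$ act on these data and fix $y\in C$. If $N$ has a $\Gamma$-equivariant Darboux chart at $y$, then $N''$ has one at $p(y)$.
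\end{enumerate}
\end{lemma}

In particular, structures pass to the reduction at zero by a normal subgroup that acts freely.

\begin{proof}
(a) A Nash chart of the base that linearizes the stabilizer identifies the contact elements locally with a $1$-jet space. This is a Darboux chart after the substitution $z\mapsto z-p\cdot q/2$. In the other cases the same charts can be used.

(b) Use the identity $t(dz+\beta_V(v))=t\,dz+\beta_V(\sqrt t\,v)$. In the contact product, treat $(t,z')$ as a further canonical pair. Recentre by a translation of the Heisenberg group $V\times\R$.

(c) Work in the chart $V\times\R$. The space $D=\ker dp_y$ is isotropic, and $T_yC\cap V=D^\omega$. Split $V=V''\oplus D\oplus iD$ orthogonally. The transverse intersection $C\cap((V''\oplus iD)\times\R)$ maps by local contactomorphisms both to $N''$ and to $V''\times\R$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $N,N'$ be contact $K$-manifolds with structures of class $r+2$. Let $f:N\to N'$ be an equivariant open contact embedding of class $C^{r+2}$, and let $\Omega\subset N$ be compact and invariant. Then $f$ is a $C^r$ limit of equivariant contact embeddings that are semialgebraic near $\Omega$ and equal $f$ outside a given compact invariant neighbourhood of $\Omega$.
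\end{lemma}

\begin{proof}
The graph of $f$ is an invariant Legendrian $\mathcal L\subset N*N'$. Take a Darboux chart $V\times\R$ at $y\in\mathcal L$. Let $D=iT_y\mathcal L$, and let $E_0$ be an invariant complement of $\kk\cdot y$ in $T_y\mathcal L$. The map
\[
K\times_{K_y}(E_0\times\R\times D)\to N*N',\qquad [k,x,z,v]\mapsto k\cdot\bigl(x+v,\ z-\tfrac12\omega(x,v)\bigr),
\]
is an equivariant semialgebraic diffeomorphism near the orbit of $y$. It is Legendrian in the variable $v$. So we have a Legendrian fibration over $B_0\times\R$, where $B_0=K\times_{K_y}E_0$. Send each point to the projection of its contact hyperplane. This identifies a neighbourhood of the orbit with an open subset of $J^1(B_0)$, by an equivariant semialgebraic $C^r$ contactomorphism.

In this chart $\mathcal L$ is the $1$-jet of an invariant $C^{r+1}$ function $h$. Replace $h$ by $h+\kappa(h'-h)$, where $\kappa$ is an invariant semialgebraic cutoff and $h'$ is an invariant polynomial close to $h$. The new Legendrian is semialgebraic where $\kappa=1$, and also wherever the old one was. Finitely many such steps, each sufficiently small, cover $\Omega$. The result is the graph of the required embedding.
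\end{proof}

Taking $f$ to be the identity proves Proposition~\ref{prop:structures}(b).

\subsection{Darboux charts for the cross-section}

This is the most delicate point, because the normal form at a singular coadjoint orbit usually comes from integrating a vector field.

\begin{proof}[Proof of Proposition~\ref{prop:structures}(c)]
It suffices to find charts at the points $(1,\eta)$. Let $L'=K_\eta\subset L$. The map $((k,\eta'),(l,\eta'))\mapsto(kl^{-1},\Ad^*_l\eta')$ presents $N(K,L)$ near this point as the reduction of $N(K,L')*N(L,L')$ by $L'$. So by Lemma~\ref{lem:ops} we need only treat the point $(1,\xi)$ with $K_\xi=L$. Its stabilizer is $L$, acting by conjugation.

Let $V=\lf^\perp\subset\kk$, with $\omega(v,v')=-\langle\xi,[v,v']\rangle$. Regard
\[
F=\{\eta\in\lf^*:\eta(R)=1\}\times V
\]
as an orthogonal $L$-module with origin $o=(\xi,0)$. Let $P=K\times F$, with projection $p:P\to F$ and with the form $\alpha_P=\langle\eta,k^{-1}dk\rangle-\beta_V$, which is contact near $(1,o)$. Everything below is a germ at $o$.

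\medskip\noindent\emph{Claim.} For every $n$ there is an equivariant semialgebraic $C^n$ section $\gamma(x)=(k(x),x)$ of $p$ with $k(o)=1$ and $\gamma^*\alpha_P=0$.
\medskip

The Claim suffices. The map $(l,\eta,v)\mapsto(k(\eta,v)l,\Ad^*_{l^{-1}}\eta)$ pulls $\alpha_1$ back to $\langle\eta,dl\,l^{-1}\rangle+\beta_V$. So it is a local contactomorphism, and its source has a Darboux chart by Lemma~\ref{lem:ops}(a),(b).

\medskip\noindent\emph{Step 1: the induction.}
The plane $\mathcal T=\{(\dot k,\dot\eta,\dot v):\dot k=\dot v\}$ at $(1,o)$ is invariant and Legendrian. By the smooth equivariant Darboux theorem it is tangent to a smooth equivariant Legendrian section.

Stratify $F\setminus\{o\}$ by the conjugacy class of the pair of stabilizers $(L_\eta,L_{(\eta,v)})$. Add the strata to $\{o\}$ one at a time, larger pairs first, so that each partial union $\Sigma$ is closed. We prove the following by induction:
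\begin{quote}
For every $n$ there is an equivariant semialgebraic $C^{n+1}$ section $\gamma$, tangent to $\mathcal T$, such that $\gamma^*\alpha_P$ vanishes to order $n$ on $\Sigma$.
\end{quote}
For $\Sigma=\{o\}$, take a Taylor polynomial of the smooth section in an equivariant Nash chart. The case $\Sigma=F$ is the Claim.

Let $S$ be the next stratum, with pair $(L_1,\Gamma)$. Then $S=L\cdot S_0$, where $S_0$ consists of the points with exactly this pair. The set $S_0$ is open in the subspace $F_0=\{\eta\in(\lf^*)^{L_1},\ v\in V^\Gamma\}$, and $F_0\setminus S_0\subset\Sigma$.

\medskip\noindent\emph{Step 2: algebraic discs.}
We construct Nash Legendrian discs in $P^\Gamma$ through all points $(k,\eta,v)$ over $F_0$. Let $K'$ be the identity component of the centralizer of $\Gamma$, and let $L'=K'_\xi$. Let $T\subset L'$ be a maximal torus containing the connected centre of $L_1$; then $T\subset L_1$. Let $\sigma$ be a Chevalley involution of $K'$ that inverts $T$. Choose $t_0\in T$ on which no root takes the value $\pm1$, so that
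\begin{equation}\label{eq:split}
\lf'=\lf'^\sigma\oplus\mathfrak t\oplus\Ad_{t_0}\lf'^\sigma .
\end{equation}
Choose characters $\omega_j$ of $L_1$ that form a basis of $(\lf^*)^{L_1}$, and write $\eta=\sum\eta_j\omega_j$. For $t$ near $1$ on the hypersurface $\sum\eta_j\operatorname{Im}\omega_j(t)=0$ of $T$, let $\eta(t)$ be the multiple of the conormal vector $\sum\eta_j\operatorname{Re}\omega_j(t)\,\omega_j$ whose value on $R$ is $1$.

The map $(v,\tau)\mapsto(v/\cos\tau,\tan\tau)$ is a Nash Darboux chart of $(V^\Gamma\times\Sc,d\tau-\beta_V)$. It gives a Nash family of Legendrian discs through the points $(v,1)$. Choose their direction at $v=0$ to be transverse to the Lagrangian subspace $\kk'^\sigma\cap V$ of $V^\Gamma$. Our disc through $(k,\eta,v)$ is
\begin{equation}\label{eq:disc}
\bigl(k\,a\,t\,b^{-1}u,\ \Ad^*_b\eta(t),\ v'\bigr),
\end{equation}
where $a\in K'^\sigma$ and $b\in t_0L'^\sigma t_0^{-1}$ are near $1$, the element $t$ is as above, and $(v',u)$ runs over the disc through $(v,1)$.

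The form $\alpha_P$ vanishes on \eqref{eq:disc}, because $\eta(t)$ annihilates $a^{-1}da$, $t^{-1}dt$ and $b^{-1}db$. The disc lies over $L'\cdot F_0$. At $(1,o)$ it is immersed, by \eqref{eq:split}, and has dimension $\dim F^\Gamma$. Its tangent vectors there have $\dot\eta=0$ and $\dot k\in\kk'^\sigma+\lf'$, so it is transverse to $\mathcal T^\Gamma$. We can therefore parametrize the discs by a Nash map $D_0(y,f)$, $f\in F^\Gamma$, such that $D_0(y,0)=y$ and, at the origin,
\begin{equation}\label{eq:pairing}
d\alpha_P(\partial_fD_0\,f,\ d\gamma\,f')=\langle f,f'\rangle\qquad(f,f'\in F^\Gamma).
\end{equation}

Apply the last part of (A6) to $S_0\to S/L$. This covers $S$ by finitely many invariant open semialgebraic sets $O_i$, with equivariant Nash maps $l_i:O_i\to L/\Gamma$ such that $l_i(x)^{-1}x\in S_0$. For $y$ over $O_i$ with $L_y=L_{p(y)}$, and for $f\in F^{L_y}$, put
\[
D_i(y,f)=l\,D_0(l^{-1}y,l^{-1}f),\qquad l=l_i(p(y)).
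\]
These families of discs are equivariant.

\medskip\noindent\emph{Step 3: solving along $S$.}
Let $\delta=\operatorname{dist}(\cdot,\Sigma)$. Call a quantity \emph{$n$-small} if its derivatives up to order $n$ are $O(\delta^n)$. By the inductive hypothesis and Taylor's formula, $\gamma^*\alpha_P$ can be made $n$-small for any $n$.

Choose invariant semialgebraic cutoffs $\kappa_i$ on $S$, supported in $O_i$, such that the interiors of the sets $\{\kappa_i=1\}$ cover $S$. Choose also an invariant tubular neighbourhood of $S$ in $F\setminus\Sigma$, with a cutoff. By (A6), the derivatives of these objects, and those of $l_i$ near $\operatorname{supp}\kappa_i$, are bounded by a power of $\delta^{-1}$. The radius of the tube and the distance from $\operatorname{supp}\kappa_i$ to $S\setminus O_i$ are bounded below by a power of $\delta$. \emph{The exponents do not depend on $\gamma$.} Consequently each of the finitely many operations below has $n$-small output if its input is $n'$-small for $n'$ large enough. The orders and the cutoffs are chosen starting from the last operation.

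For $x\in O_i$ and $f\in(T_xS)^{L_x}$, put $\Phi(x,f)=D_i(\gamma(x),f)$. The form $\Phi^*\alpha_P$ vanishes in the $f$-directions. So its value at $(x,f)$ is a covector $A(x,f)\in T_x^*S$, which is $L_x$-invariant by equivariance. For any section $f(x)$, the map $\Phi(x,f(x))$ pulls $\alpha_P$ back to $A(x,f(x))$. \emph{No derivative of $f$ occurs.} Moreover
\[
A(x,0)=\gamma^*\alpha_P|_{T_xS},\qquad \partial_fA(x,0)f=d\alpha_P(\partial_fD_i\,f,\ d\gamma\,\cdot\,).
\]
By \eqref{eq:pairing}, the second map has a uniformly bounded inverse near $o$, as a map onto the invariant covectors. The implicit function theorem gives a unique small solution $f(x)$ of $A(x,f)=0$ near $\operatorname{supp}\kappa_i$. It is semialgebraic and equivariant, and it vanishes where $A(x,0)$ does.

Replace $\gamma|_S$ by $\Phi(x,\kappa_i(x)f(x))$. The new map pulls $\alpha_P$ back to zero on the interior of $\{\kappa_i=1\}$, and on every open set where the old map did. It still takes values over $S$, because the discs lie over $L\cdot F_0$ and the displacement is much smaller than $\delta$. Repeat this for each $i$ in turn.

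We obtain $\gamma_S:S\to p^{-1}(S)$ with $\gamma_S^*\alpha_P=0$ and with $\gamma_S-\gamma$ small. The inverse function theorem, applied on balls whose radius is a power of $\delta$, shows that $p\circ\gamma_S$ is invertible near $o$. Composing with the inverse makes $\gamma_S$ a section over $S$. Extend the difference $\gamma_S-\gamma$, taken in an equivariant Nash chart of $K$, by means of the tubular neighbourhood and its cutoff. The extension is small, so it extends by zero across $\Sigma$ with any prescribed differentiability. This gives a new section $\gamma$ such that $\gamma^*\alpha_P$ vanishes on $\Sigma$ and on $TS$.

To remove the normal component along $S$, let $\psi$ be the function on the tube that is linear on the normal spaces, with $d\psi=-\gamma^*\alpha_P$ along $S$, multiplied by the cutoff. Multiply $k(x)$ by $(2+i\psi)/(2-i\psi)\in\Sc$. This adds $d\psi/(1+\psi^2/4)$ to $\gamma^*\alpha_P$. Now $\gamma^*\alpha_P$ vanishes at every point of $\Sigma\cup S$, and still to high order at $o$.

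\medskip\noindent\emph{Step 4: raising the order.}
The $n$-jets at $0$ of Legendrian immersions $F\to P$ form a Nash manifold, which submerses equivariantly onto $P$. By the smooth Darboux theorem, it has an $L$-fixed point over $(1,o)$ whose tangent plane is transverse to $\mathcal T$. So it has an equivariant Nash section through that point. Representing jets by polynomials gives an equivariant Nash map $D(y,f)$, $f\in F$, such that $D(y,0)=y$ and $D(y,\cdot)^*\alpha_P=O(|f|^n)$.

The map $(x,f)\mapsto D(\gamma(x),f)$ pulls $\alpha_P$ back to $A(x,f)\,dx+O(|f|^n)\,df$, and $\partial_fA$ is invertible at the origin. Solve $A(x,f(x))=0$. Then $f=0$ on $\Sigma\cup S$, and $df=0$ at $o$. Hence $\gamma'(x)=D(\gamma(x),f(x))$ is tangent to $\mathcal T$, and $\gamma'^*\alpha_P$ vanishes to order $n-1$ on $\Sigma\cup S$. The diffeomorphism $p\circ\gamma'$ fixes $\Sigma\cup S$ pointwise, so we may reparametrize $\gamma'$ as a section. Since $n$ is arbitrary, the induction is complete.
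\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structures}(a)]
By (A2), finitely many invariant open sets cover $\Omega$, each isomorphic to an open set in a free reduction of some $N(K,L)\times V$. These models have structures of every class, by part (c) and Lemma~\ref{lem:ops}. Write $\Omega$ as a union of compact invariant sets $\Omega_i$, one in each model. Suppose that a structure is given near $\Omega_1\cup\dots\cup\Omega_{i-1}$. By Lemma~\ref{lem:approx} we can perturb the $i$-th chart so that it is semialgebraic near the intersection of this set with $\Omega_i$. After shrinking neighbourhoods, the two atlases are compatible. Each step costs two derivatives, and the number of steps does not depend on the class.
\end{proof}

\subsection{The semialgebraic contraction}\label{subsec:flow}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Let $K'=\ker\chi^2$. The page $U=\{e^{2i\tau_1}=1\}$ is a $K'$-manifold with Liouville form $\theta=\alpha|_U$, and $N\setminus Q=(U\times\Sc)/\Z_2$ with $\alpha=\theta+d\tau$. Write $\psi_t$ for the restriction of the flow to $U$. Near $Q$ the page is the collar $Q\times(0,\delta)$, with $\theta=(1-w^2)\alpha_Q$.

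We work near the compact set $\Omega$ obtained by removing a thin collar from the part of $U$ over a closed ball, of radius between $4\rho$ and $5\rho$. It is preserved by $\psi_t$ for $t\le1$. We shall make finitely many small, compactly supported, invariant changes of $\theta$, shrinking the radius slightly each time. By (A1), each amounts to a change of the phase on the original manifold, away from $Q$.

\medskip\noindent\emph{Step 1: linear zeros.}
The zeros of $\theta$ lie over $\xi_0$, in the region where $\theta$ is defined by the K\"ahler potential $\varphi$. By (A4) we may perturb $\varphi$ so that its critical set consists of finitely many nondegenerate orbits, with distinct critical values.

Let $x$ be a critical point, with stabilizer $\Gamma$. The linearization of $\ell$ at $x$ is self-adjoint, and its kernel is $\kk'\cdot x$. The symplectic form pairs its eigenspaces for $a$ and $1-a$. Let $V$ be the sum of the eigenspaces with $a\ne0,1$, and let $A$ be the linearization on $V$. By (A2), a neighbourhood of the orbit is symplectomorphic to an open set in the reduction
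\[
U_0=(T^*K'\times V)/\!/\Gamma=K'\times_\Gamma\bigl((\kk'/\operatorname{Lie}\Gamma)^*\times V\bigr),
\]
with the factor $(\kk'/\operatorname{Lie}\Gamma)^*$ tangent to the eigenspace for $1$.

Move the eigenvalues of $A$ slightly to rational numbers, keeping the pairing, and call the result $A'$. The flow $[k,\nu,v]\mapsto[k,t\nu,t^{A'}v]$ on $U_0$ is semialgebraic. It is the Liouville flow of a form $\theta+dq$, where $q$ is invariant and
\[
q=O\bigl(|A'-A|\,\mathrm{dist}^2+\mathrm{dist}^3\bigr),
\]
with $\mathrm{dist}$ the distance to the orbit. Cut $q$ off at a small radius. The Liouville field changes by an arbitrarily small multiple of $\mathrm{dist}$. Since $\ell\varphi\ge c\,\mathrm{dist}^2$ and $d\varphi=O(\mathrm{dist})$, the function $\varphi$ still increases along nonconstant trajectories. Thus near each critical orbit the flow is that of a model $U_0$.

\medskip\noindent\emph{Step 2: flow structures.}
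By a \emph{flow structure} on an open subset of $U$ we mean an atlas in which $\psi_t$ is locally semialgebraic and which makes $(U\times\R,dz+\theta)$ a contact $K'$-manifold with a structure. Lemma~\ref{lem:ops} gives three facts.
\begin{itemize}
\item Each model $U_0$ has a flow structure. Indeed $U_0\times\R$ is a reduction of $J^1(K')\times V$, after a quadratic form is absorbed into $z$.
\item A flow structure induces a structure on any invariant hypersurface $\Pi$ transverse to the flow, regarded as the local space of trajectories. Apply part (c) to $C=\{z=0\}$.
\item Conversely, a structure on $\Pi$ determines the flow structure near $\Pi$. Indeed $\theta$ identifies $U$ locally with the symplectization of $\Pi$, and $U\times\R$ with $\Pi*\R$.
\end{itemize}

Two flow structures, given on the two sides of $\Pi$, can be \emph{matched} near a compact invariant subset of $\Pi$. By Lemma~\ref{lem:approx}, there is a compactly supported equivariant contactomorphism of $\Pi$, close to the identity, which is semialgebraic near that subset from the upper structure to the lower one. Lift it to a map preserving $\theta$. On a thin slab below $\Pi$, choose an equivariant diffeomorphism, close to the identity, that equals the identity at the bottom and the lift at the top. Pull back $\theta$ and the lower structure by it. The new form is close to $\theta$ and equals $\theta$ at both ends of the slab. The two structures now agree near the given subset.

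We build a flow structure near $\Omega\cap\{\varphi\le b\}$ for increasing $b$. Across an interval of regular values, we transport charts by the flow. To cross a critical value, take a level $\Pi$ of $\varphi$ just below it, so that the stable manifold of the critical orbit meets $\Pi$ in a compact subset of the model $U_0$. Match the old structure with that of $U_0$ near this subset. A backward trajectory from a sufficiently small neighbourhood of the orbit stays in the model until it converges to the orbit or meets $\Pi$ in the matched region. So the charts transported forward from this neighbourhood are compatible with those transported from below. Together they cover a sublevel set beyond the critical value.

Finally, give $Q$ a structure by Proposition~\ref{prop:structures}(a). It induces a flow structure on the collar. Match the two flow structures along a hypersurface $\{w=\text{const}\}$. The number of matchings is fixed by Step~1, so the final class can be made as high as we wish.

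The map $(x,\tau)\mapsto(\psi_{1/\cos^2\tau}(x),\tan\tau)$ is a semialgebraic local contactomorphism $U\times\Sc\to U\times\R$. So we obtain a structure on $N\setminus Q$. Near $Q$ it agrees with the product structure on $Q\times\C$, which has Darboux charts by \eqref{eq:tube} and Lemma~\ref{lem:ops}(b).

\medskip\noindent\emph{Step 3: the limit $t\to0$.}
It remains to show that the flow is semialgebraic on all of $(0,1]\times\Omega$, and not only locally. Choose nested semialgebraic neighbourhoods $O'\Subset O$ of each critical orbit inside its model. Outside the sets $O'$ the function $\ell\varphi$ is bounded below, so a backward trajectory spends a bounded time there. Each passage from $O'$ to the complement of $O$ takes a definite time. So every backward trajectory splits into a bounded number of arcs, each of which lies in one set $O$ or has duration at most $1$. For arcs of either kind, the relation between the endpoints and the multiplicative parameter $t$ is semialgebraic. The graph of the flow is a finite union of composites of these relations.
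\end{proof}

\appendix

\section*{Appendix A: Standard facts}
\addcontentsline{toc}{section}{Appendix A: Standard facts}

\noindent{\bf (A1) Stability.} In a family of prequantum $K$-manifolds over $[0,1]$, the members are isomorphic over any invariant open set of levels over which the moment map of the family is proper. Indeed, there is a unique lift of $\partial/\partial c$ that is annihilated by $\alpha$ and $d\alpha$ on the total space. Its flow preserves $\alpha$ and hence $\mu$. For a compactly supported change of form on a fixed manifold, the isomorphism has the same support and loses at most one derivative.

\medskip\noindent{\bf (A2) Normal forms} \cite{GS84,Le,Ge}. Let $y$ be a point of a prequantum $K$-manifold, and put $\eta=\mu(y)$ and $L=K_\eta$. A neighbourhood of $K\cdot y$ is isomorphic to a neighbourhood of the orbit of $(1,\eta,0)$ in the reduction of $N(K,L)\times V$ by $K_y$, where $V$ is the symplectic slice. Likewise, a neighbourhood of an isotropic orbit $K/\Gamma$ in a Hamiltonian manifold is modelled on $(T^*K\times V)/\!/\Gamma$. A neighbourhood of an invariant contact submanifold is determined by the submanifold and its equivariant symplectic normal bundle. In the last two cases the linear identification of the normal data can be prescribed.

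\medskip\noindent{\bf (A3) Cross-sections} \cite{GS84}. If $L=K_\xi$, then near the level $\xi$ the set $Y=\mu^{-1}(\lf^*)$ is a prequantum $L$-manifold, and $K\times_LY\to N$ is an open embedding.

\medskip\noindent{\bf (A4) Morse functions} \cite{Wa}. For an action of a compact group, the invariant functions whose critical orbits are nondegenerate in the normal directions are dense among all invariant smooth functions.

\medskip\noindent{\bf (A5) Moment polytopes} (Mumford, Brion \cite{Br}). For connected $K$, the moment image of an irreducible projective $K$-variety meets the Weyl chamber in a rational polytope. Its rational points are the ratios $\lambda/n$ such that $V(\lambda)^*$ occurs in degree $n$ of the coordinate ring. Apply this to the closure of the complexified orbit of $x$. If $\mu(x)$ is $K$-fixed, it is a limit of $K$-fixed rational points of the polytope, and these are weights of semi-invariants not vanishing at $x$. So $\mu(x)\in\Delta(x)$. For disconnected $K$, choose a semi-invariant of the identity component with no zero on $K\cdot x$, and multiply its translates.

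\medskip\noindent{\bf (A6) Semialgebraic geometry} \cite{BCR,DM}. We use the Tarski-Seidenberg theorem, cell decomposition, and the existence of semialgebraic $C^n$ cutoffs and of semialgebraic $C^n$ functions with a prescribed closed semialgebraic zero set. Invariant ones are obtained on the image of the map given by generators of the invariant polynomials. If $\Sigma$ is a closed semialgebraic subset of a compact semialgebraic set $C$, then \L ojasiewicz's inequality bounds every continuous semialgebraic function on $C\setminus\Sigma$ by a constant times a power of $\operatorname{dist}(\cdot,\Sigma)^{-1}$. Finally, a surjective Nash submersion has Nash sections over the members of a finite open semialgebraic cover \cite{AG}.

\section*{Appendix B: The cross-section is projective}
\addcontentsline{toc}{section}{Appendix B: The cross-section is projective}

We show that the $K\times L$-manifold $N(K,L)$, with $L=K_\xi$, is projective at the level $(\xi,-\xi)$. The level need not be rational. Replacing $(\xi,R)$ by $(-\xi,-R)$ gives the same statement for the form $-\alpha_1$.

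Let $L_\C P_u\subset K_\C$ be the parabolic subgroup defined by $\xi$, with unipotent radical $P_u$. Choose a small rational simplex containing $\xi$ in its interior in $\{\eta\in(\lf^*)^L:\eta(R)=1\}$. For $q$ large and divisible, its vertices are $\chi_j/q$ with $\chi_j$ characters of $L$. By the Borel-Weil theorem, there are unitary $K$-modules $E_j$ with unit vectors $v_j$ whose lines have stabilizer $L_\C P_u$, acting by $\chi_j$.

Choose also a $K/\Sc$-module $E'$ such that $L/\Sc$ acts faithfully on $E'^{P_u}$. One exists because $(K/\Sc)_\C/P_u$ is quasi-affine. Let $\iota:E'^{P_u}\to E'$ be the inclusion. Consider the unit vector
\[
x=\bigl((c_jv_j)_j,\ c\,\iota\otimes v_1\bigr)\in\bigoplus_j(E_j\otimes\chi_j^{-1})\ \oplus\ \operatorname{Hom}(E'^{P_u},E')\otimes E_1\otimes\chi_1^{-1},
\]
with positive coefficients. Here $L$ acts through the characters and on the source of the homomorphisms. The circle $\Sc\subset K$ acts with weight $q$.

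The diagonal $L$ fixes $x$. So the $K$-moment of $x$ is $L$-fixed, and it equals $\sum c_j^2\chi_j+O(c^2)$. For small $c$ we can choose the $c_j$ to make it exactly $q\xi$. The $L$-moment is then $-q\xi$. The stabilizer of $x$ in $K_\C$ is $P_u\Z_q$. So the closure of $K_\C x$ is a $K\times L$-invariant cone, smooth at $x$, whose link has dimension $\dim K+\dim L-1$.

Thus the link at $x$ and $N(K,L)/\Z_q$ at $(1,\xi)$ have the same stabilizer, the same level and the same dimension. The symplectic slice of the second is zero, hence so is that of the first. By (A2) the two germs are isomorphic.

\end{document}
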